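\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\Add}{\mathrm{Add}(\omega,\omega_1)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}
\title{The Possible Orders of Higher Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03D60, 03E35 (Primary); 03D70, 03E15, 03E45.}

\begin{abstract}
We determine which orders the patterns of iterated $\Sigma^1_n$- and $\Pi^1_n$-reflection can have when $n\geq 3$. The order always satisfies three elementary conditions, and there are no further restrictions: given, for each $n\geq3$, a prewellordering in $L$ which satisfies them, a single ccc extension of $L$ realizes all of these as its reflection orders. In particular, any of $\sigma^1_n<\pi^1_n$, $\sigma^1_n=\pi^1_n$, $\sigma^1_n>\pi^1_n$ can be prescribed level by level, and the length of the order can be any countable limit ordinal. The strict order between the closure ordinals of $\Sigma^1_n$ and $\Pi^1_n$ inductive definitions can be prescribed as well.

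The proofs use no large cardinals. They rest on a coding under which $\Sigma^1_n$ truth depends monotonically on the set coded at level $n$ and not at all on the sets coded above it.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The levels $L_\alpha$ of the constructible hierarchy provide a scale for measuring classes of formulas: one looks for the first $\alpha$ such that no formula in the class distinguishes $L_\alpha$ from the levels before it. Aczel and Richter \cite{AcRi74} studied these ordinals in connection with non-monotone inductive definitions, and the problem of deciding whether a class or its dual has the greater ordinal goes back to their work. In this article we find the answers that this problem, and its iterated form, can have from the third level of the second-order hierarchy onwards.

Let $\Gamma$ be one of the classes $\Sigma^1_n$, $\Pi^1_n$ of second-order formulas of set theory. Class quantifiers over $L_\alpha$ range over all of its subsets. An ordinal $\alpha$ is \emph{$\Gamma$-reflecting on $A$} if for every $\phi\in\Gamma$ and every finite tuple $a$ from $L_\alpha$,
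\[L_\alpha\models\phi(a)\quad\text{implies}\quad\exists\beta\in A\cap\alpha\,\big(a\in L_\beta\text{ and }L_\beta\models\phi(a)\big).\]
We omit $A$ when it is the class of all ordinals. The least $\Sigma^1_n$- and $\Pi^1_n$-reflecting ordinals are called $\sigma^1_n$ and $\pi^1_n$.

Aanderaa \cite{Aa74} proved that $\pi^1_1<\sigma^1_1$, and Richter \cite{Ri75} that $\sigma^1_2<\pi^1_2$. For $n\geq3$, Cutland showed that $V=L$ implies $\sigma^1_n<\pi^1_n$. Kechris showed that Projective Determinacy implies $\pi^1_n<\sigma^1_n$ for odd $n$ and $\sigma^1_n<\pi^1_n$ for even $n$. See Aguilera and Switzer \cite{AgSw} for an account of these results. They began the study of these ordinals in generic extensions of $L$, and proved that Cohen, random, Sacks and several other forcings leave them unchanged, while collapsing $\omega_1$ raises them. In all of these extensions $\sigma^1_n<\pi^1_n$ for $n\geq 3$.

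Aguilera \cite{Ag21} introduced the iterated form of the problem. We state his definition for an arbitrary level.

\begin{definition}
\emph{Patterns} are generated from $\varnothing$ by forming $s\wedge t$, $\sigma s$ and $\pi s$. Fix $n\geq1$. At level $n$, every ordinal is \emph{$\varnothing$-reflecting}; an ordinal is \emph{$(s\wedge t)$-reflecting} if it is $s$-reflecting and $t$-reflecting; and it is \emph{$\sigma s$-reflecting} (\emph{$\pi s$-reflecting}) if it is $\Sigma^1_n$-reflecting ($\Pi^1_n$-reflecting) on the $s$-reflecting ordinals. Let $|s|_n$ be the least ordinal which is $s$-reflecting at level $n$. The \emph{reflection order of level $n$} is given by
\[s\preceq_n t\quad\text{if, and only if,}\quad |s|_n\leq|t|_n.\]
\end{definition}

For $n=1$, Aguilera proved that the conjunction-free patterns are cofinal in this order and form a prewellordering of length $\omega^\omega$. His paper ends by raising the question of the structure of the order at higher levels. Some features of it can be read off the definition, and we collect them as follows.

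\begin{definition}
Let $\vdash$ be the least reflexive and transitive relation on patterns such that
\begin{enumerate}
\item $s\vdash\varnothing$, $s\wedge t\vdash s$ and $s\wedge t\vdash t$;
\item if $r\vdash s$ and $r\vdash t$, then $r\vdash s\wedge t$;
\item if $s\vdash t$, then $\sigma s\vdash\sigma t$ and $\pi s\vdash\pi t$;
\item $\sigma\sigma s\vdash\sigma s$ and $\pi\pi s\vdash\pi s$.
\end{enumerate}
A prewellordering of the patterns, with rank function $o$, is \emph{coherent} if
\begin{enumerate}
\item[(O1)] $s\vdash t$ implies $o(t)\leq o(s)$;
\item[(O2)] $o(s)<o(\sigma s)$ and $o(s)<o(\pi s)$;
\item[(O3)] $o(s)=o(t)$ implies $o(s\wedge t)=o(s)$.
\end{enumerate}
\end{definition}

Every reflection order is coherent (Proposition \ref{PropCoherent}). Our main result is the converse.

\begin{theorem}\label{ThmMain}
Assume $V=L$. For each $n\geq3$, let $\trianglelefteq_n$ be a coherent prewellordering of the patterns. There is a ccc poset which forces that, for every $n\geq3$, the reflection order of level $n$ is $\trianglelefteq_n$.
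\end{theorem}

By the theorems of Aanderaa and Richter, this fails for $n=1$ and $n=2$. We also obtain the following.

\begin{theorem}\label{ThmCases}
Assume $V=L$.
\begin{enumerate}
\item Choose, for each $n\geq3$, one of $\sigma^1_n<\pi^1_n$, $\sigma^1_n=\pi^1_n$, $\sigma^1_n>\pi^1_n$. The chosen statements hold together in a ccc extension.
\item Choose, for each $n\geq3$, a countable limit ordinal $\lambda_n$. In some ccc extension, $\preceq_n$ has length $\lambda_n$ for every $n\geq3$.
\end{enumerate}
\end{theorem}

Thus $\pi^1_3<\sigma^1_3$ has no large cardinal strength, and it is consistent that $\pi^1_n<\sigma^1_n$ for all $n\geq3$, or that $\sigma^1_n=\pi^1_n$ for all $n\geq3$. We know of no earlier model in which $\sigma^1_n=\pi^1_n$ for any $n$.

Aanderaa's paper concerned the closure ordinals $|\Gamma|$ of inductive definitions on $\omega$, whose definition is recalled in Section \ref{SectClosure}. He showed that the prewellordering property for $\Gamma$ puts $|\Gamma|$ below the closure ordinal of the dual class. This settles the order at the first two levels, and at all levels under $V=L$ or Projective Determinacy. Here too $\zfc$ leaves complete freedom.

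\begin{theorem}\label{ThmClosure}
Assume $V=L$ and let $A\subseteq\omega$. There is a ccc extension in which, for all $n\geq3$, we have $|\Pi^1_n|<|\Sigma^1_n|$ if $n\in A$, and $|\Sigma^1_n|<|\Pi^1_n|$ if $n\notin A$.
\end{theorem}

The proofs draw on several known ideas. The coding in Section \ref{SectCoding} is a variant of almost disjoint coding, as used by Jensen and Solovay \cite{JeSo70} and Harrington \cite{Ha77}. Making a set definable at one projective level while hiding it from lower levels is an idea of Harrington, developed by Kanovei and Lyubetsky (see e.g., \cite{KaLy}). We achieve it by different means, using uncountable versions of the back-and-forth trees of computable structure theory \cite{AsKn00, HiWh02}. The forcing in Section \ref{SectRealize} resembles Baumgartner's forcing for adding a club with finite conditions \cite{Ba84}, and its analysis is in the spirit of Steel's retagging lemma \cite{St78}. The relation $\vdash$ and its frames are standard in strictly positive modal logic (cf.\ Beklemishev \cite{Be12}). Section \ref{SectClosure} solves a fixed-point problem for codings. Hoffelner \cite{Ho20} took such an approach to $\Pi^1_3$-reduction, and has recently forced $\Pi^1_n$-uniformization at any one level $n\geq 3$ over $L$ \cite{Ho26}.

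\medskip
\paragraph{\bf Convention} Pointclasses are lightface. We write $\dia1s$ for $\sigma s$ and $\dia0s$ for $\pi s$. When $n$ is fixed, $\Gamma_1$ is $\Sigma^1_n$ and $\Gamma_0$ is $\Pi^1_n$.

\section{Patterns and Frames}\label{SectFrames}
We begin with the easy half of the classification.

\begin{proposition}\label{PropCoherent}
Let $n\geq1$. For each $s$, club many countable ordinals are $s$-reflecting at level $n$. If $s\vdash t$, then every $s$-reflecting ordinal is $t$-reflecting. The order $\preceq_n$ is coherent.
\end{proposition}
\proof
Let $A\subseteq\omega_1$ be club. Let $h(\phi,a)$ be the least $\beta\in A$ such that $a\in L_\beta$ and $L_\beta\models\phi(a)$, if there is one. Club many $\alpha\in A$ exceed all the defined values $h(\phi,a)$ with $a\in L_\alpha$, and these $\alpha$ are reflecting on $A$. The first claim follows by induction on $s$. The second holds because each clause in the definition of $\vdash$ is valid, and it gives (O1). An ordinal which is reflecting on $A$ exceeds $\min A$, which gives (O2). Finally, if $|s|_n=|t|_n$, this ordinal is $(s\wedge t)$-reflecting.
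\endproof

For the converse, we replace prewellorderings by structures that are easier to copy.

\begin{definition}
A \emph{frame} is a triple $(\theta,R_0,R_1)$, where $\theta>0$ is a countable ordinal and $R_0,R_1$ are transitive relations on $\theta$ such that
\begin{enumerate}
\item $wR_iv$ implies $v<w$ and $wR_i0$;
\item each $w>0$ satisfies $wR_00$ or $wR_10$.
\end{enumerate}
We let $w\models\varnothing$ always; $w\models s\wedge t$ if $w\models s$ and $w\models t$; and $w\models\dia is$ if there is $v\models s$ with $wR_iv$.
\end{definition}

\begin{lemma}\label{LemmaFrame}
For each coherent prewellordering $\trianglelefteq$ there is a frame in which every pattern $s$ is satisfied and such that, if $w(s)$ denotes the least point satisfying $s$, then $s\trianglelefteq t$ is equivalent to $w(s)\leq w(t)$.
\end{lemma}
\proof
Let $o$ be the rank function. Put $\bar t=\{s:t\vdash s\}$, and for each rank $\rho$ put $F_\rho=\bigcup\{\bar t:o(t)=\rho\}$. These sets are the points of the frame. They are closed under $\vdash$ and $\wedge$, using (O3) in the case of $F_\rho$. By (O1), the members of each point have a greatest rank, which we call the rank of the point. Wellorder the points by increasing rank, putting $F_\rho$ first among those of rank $\rho$, and identify them with ordinals. Let
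\[F\,R_i\,G\quad\text{if, and only if,}\quad G=\bar t\text{ for some $t$ with }\dia it\in F.\]
By (O2), $FR_iG$ implies $G<F$. If $\dia it\in F$ and $t\vdash\dia is$, then $\dia i\dia is\in F$, and so $\dia is\in F$. Hence $R_i$ is transitive.

A pattern which is not a conjunction of copies of $\varnothing$ entails some $\dia it$. It therefore entails $\dia i\varnothing$ and has positive rank. It follows that the least point is $\bar\varnothing$ and that we have a frame.

By induction on $s$, we have $F\models s$ if, and only if, $s\in F$. Indeed, if $\dia is\in F$, then $FR_i\bar s$ and $s\in\bar s$; conversely, if $\dia it\in F$ and $s\in\bar t$, then $\dia is\in F$. Thus $w(s)=F_{o(s)}$.
\endproof

\section{Monotone Coding}\label{SectCoding}
In this section, the ground model $V$ is either $L$ or an extension of $L$ by $\Add$, the poset adding $\aleph_1$ Cohen reals.

\begin{theorem}\label{ThmCoding}
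To each sequence $X=\langle X_n:n\geq3\rangle$ of subsets of $2^\omega$ one can definably assign a ccc poset $\PP(X)$ such that:
\begin{enumerate}
\item $\PP(X)$ forces that $X_n$ is $\Sigma^1_n$, for every $n\geq 3$.
\item Every statement with parameters in $V$ is decided by the trivial condition.
\item Suppose $X_m=X'_m$ for $3\leq m<n$, and $X_n\subseteq X'_n$. Then every $\Sigma^1_n$ statement about reals of $V$ which is forced by $\PP(X)$ is forced by $\PP(X')$.
\end{enumerate}
\end{theorem}

Note that (3) assumes nothing about $X_m$ and $X'_m$ for $m>n$. By (2) and (3), the truth value of a $\Sigma^1_n$ statement about reals of $V$ does not depend on those sets.

A \emph{tuple} is a sequence $z=(n,x_0,\dots,x_d)$ with $n,d\in\omega$ and $x_j\in2^\omega$. Put $z\res i=(n,x_0\res i,\dots,x_d\res i)$, and let $\mathcal A$ be the countable set of all such approximations. In $L$, define functions $c_\nu:\mathcal A\to\omega$ for $\nu<\omega_1$ as follows. Let $\mu_\nu$ be least such that $L_{\mu_\nu}$ is a model of $\zfc^-$ containing $\langle c_\eta:\eta<\nu\rangle$, and let $c_\nu$ be the $<_L$-least function which is Cohen generic over $L_{\mu_\nu}$. The set of all $c_\nu$ is $\Sigma_1$ over $L_{\omega_1}$, hence $\Sigma^1_2$. Call a tuple $z$ \emph{marked} if
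\[\exists y\in\omega^\omega\ \forall\nu<\omega_1\ \big(y(i)\neq c_\nu(z\res i)\text{ for all but finitely many }i\big).\]
This is a $\Sigma^1_3$ property of $z$.

\begin{lemma}\label{LemmaGeneric}
Let $a\in V$ be a real. For all sufficiently large $\nu<\omega_1$ and all finite $N\subseteq\omega_1\setminus\{\nu\}$, the function $c_\nu$ is Cohen generic over a countable transitive model of $\zfc^-$ which contains $a$ and each $c_\eta$ with $\eta\in N$.
\end{lemma}
\proof
We have $a\in L[g]$ for some Cohen real $g$ over $L$ (omit $g$ if $V=L$). Let $\nu$ be so large that $L_{\mu_\nu}$ contains a name for $a$. It also contains $c_\eta$ for $\eta<\nu$. List $c_\nu$, then the $c_\eta$ with $\nu<\eta\in N$ in increasing order, and then $g$. Each is generic over the extension of $L_{\mu_\nu}$ by the preceding ones, so they are mutually generic over $L_{\mu_\nu}$.
\endproof

Given $X$, we build a forest $F=F(X)$. Each node has a \emph{height} $h\geq2$ and a label, \emph{on} or \emph{off}. For each $n\geq3$ and $x\in2^\omega$ there is a root $(n,x)$ of height $n$, which is on just in case $x\in X_n$. Nodes of height $2$ have no children. The children of a node of height $h\geq3$ have height $h-1$, and they consist of
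\begin{itemize}
\item $\aleph_1$ nodes which are on, provided that $h\geq4$; and
\item $\aleph_1$ nodes which are off, provided that the parent is on.
\end{itemize}
So a node of height at least $3$ is on exactly when it has a child which is off. A \emph{subforest} is a set of nodes which contains all the roots and is closed under parents. It is \emph{small} if it has only countably many other nodes.

For a subforest $D$, we define a poset $\PP(D)$. A condition $p$ has a length $\ell^p\in\omega$ and a finite domain of non-root nodes of $D$, which contains the non-root ancestors of its members. To each $u\in\dom p$ it assigns $g^p_u\in2^{\ell^p}$, $y^p_u\in\omega^{\ell^p}$ and a finite set $N^p_u\subseteq\omega_1$. The strings approximate generic reals $g_u$ and $y_u$. If the path to $u$ is $(n,x),u_1,\dots,u_d=u$, put
\[z_u=(n,x,g_{u_1},\dots,g_{u_d}).\]
Thus $p$ determines $z_u\res\ell^p$ for $u\in\dom p$. Let $q\leq p$ if $q$ extends all the data of $p$ and
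\[y^q_u(i)\neq c_\nu(z_u\res i)\quad\text{whenever }u\in\dom p,\ \nu\in N^p_u,\ \ell^p\leq i<\ell^q.\]
We set $\PP(X)=\PP(F(X))$.

Two conditions of equal length which have the same strings on their common domain are compatible, so $\PP(D)$ is ccc by the $\Delta$-system lemma. If $p\in\PP(F)$ and $r\in\PP(D)$ extends $p\res D$, then $r$ and $p$ are compatible: lengthen the remaining strings of $p$, avoiding finitely many values at each step. Hence $\PP(D)$ is a complete suborder of $\PP(F)$. By the ccc, each name for a real is equivalent to a $\PP(D)$-name for some small $D$. Note that the definition of $\PP(D)$ does not mention the labels.

\begin{lemma}\label{LemmaSymmetry}
Let $D$ be small. If $q\in\PP(F)$ forces a statement about $\PP(D)$-names, then so does $q\res D$.
\end{lemma}
\proof
Suppose $r\leq q\res D$ forces the negation. Each node of $\dom q\setminus D$ whose parent is in $D$ has $\aleph_1$ siblings with the same label. Exchanging the subtrees at these nodes with subtrees at unused siblings gives an automorphism $e$ of $F$ which fixes $D$ pointwise and moves $\dom q\setminus D$ off $\dom r$. Then $e(q)$ forces the statement and is compatible with $r$, a contradiction.
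\endproof

Taking $D$ to be the set of roots, we obtain Theorem \ref{ThmCoding}(2).

\begin{lemma}\label{LemmaMarked}
$\PP(F)$ forces that the marked tuples are exactly the $z_u$, for $u$ a non-root node of $F$.
\end{lemma}
\proof
By density, $y_u$ witnesses that $z_u$ is marked. Suppose that $p_0$ forces that $\dot z$ differs from every $z_u$ and that $\dot y$ witnesses that $\dot z$ is marked. For each $i$, fix a maximal antichain $A_i$ deciding $\dot z\res i$ and $\dot y(i)$, and let $D$ be small with all $A_i\subseteq\PP(D)$. Let $a$ be a real which codes the non-root nodes of $D$ together with the paths to them, enumerations of the $A_i$, the values they decide, and the functions $c_\eta$ for $\eta$ occurring in them. Choose $\nu$ as in Lemma \ref{LemmaGeneric} and not occurring in any $A_i$. Take $p\leq p_0$ and $i_0$ such that
\[p\Vdash\forall i\geq i_0\ \ \dot y(i)\neq c_\nu(\dot z\res i).\]

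There are $i_1\geq i_0$, $r\in A_{i_1}$ and $q\leq p,r$ of length at least $i_1$ such that the value $\tau$ which $r$ gives to $\dot z\res i_1$ differs from the value which $q$ gives to $z_u\res i_1$, for each $u\in\dom p$. Delete $\nu$ from $N^q_u$ for all $u\notin\dom p$. We still have $q\leq p,r$.

Let $E\subseteq\mathcal A$ be the set of approximations extending $\tau$. For $i\geq i_1$, let $r_i$ be the first member of $A_i$ compatible with $q$, or equivalently with $q\res D$. Say that $r_i$ forces $\dot z\res i=\tau_i$ and $\dot y(i)=m_i$. Then $\tau_i\in E$. In testing compatibility with $q\res D$, the function $c_\nu$ is evaluated only at extensions of $z_u\res i_1$ with $u\in\dom p$, and these lie outside $E$. Let $M$ be given by Lemma \ref{LemmaGeneric}, with $N$ the set of ordinals other than $\nu$ occurring in $q$. Then
\[\langle\tau_i,m_i:i\geq i_1\rangle\in M[c_\nu\res(\mathcal A\setminus E)],\]
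and $c_\nu\res E$ is Cohen generic over this model. The $\tau_i$ are distinct, so $c_\nu(\tau_i)=m_i$ for some $i\geq i_1$. A common extension of $q$ and $r_i$ contradicts the choice of $p$.
\endproof

Let $O_3(z)$ say that $z^\frown g$ is marked for some $g$. Let $O_{h+1}(z)$ say that, for some $g$, the tuple $z^\frown g$ is marked and $O_h(z^\frown g)$ fails. Then $O_h$ is $\Sigma^1_h$. Write $z_u=u$ for a root $u$. The reals $g_u$ are distinct, so Lemma \ref{LemmaMarked} and induction show that a node $u$ of height $h\geq3$ is on exactly when $O_h(z_u)$ holds. If $x\notin V$, no marked tuple begins with $(n,x)$. Hence $X_n=\{x:O_n(n,x)\}$ in the extension, which is Theorem \ref{ThmCoding}(1).

Now let $F=F(X)$ and $F'=F(X')$, and let $D\subseteq F$ be small. An \emph{embedding} $e:D\to F'$ is an injection which fixes the roots and preserves the parent relation. It induces an isomorphism from $\PP(D)$ to $\PP(e[D])$. Call $e$ \emph{$h$-good} if it preserves the labels of nodes of height less than $h$ and sends on-nodes of height $h$ to on-nodes.

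\begin{lemma}\label{LemmaBackForth}
Let $h\geq2$, let $e:D\to F'$ be $h$-good, and let $\phi$ be $\Sigma^1_h$. Let $p\in\PP(D)$ and let $\dot x$ be a $\PP(D)$-name for a real. If $p$ forces $\phi(\dot x)$ in $\PP(F)$, then $e(p)$ forces $\phi(e\dot x)$ in $\PP(F')$.
\end{lemma}
\proof
We use induction on $h$, for all $X$ and $X'$ at once. If $h=2$, then by Shoenfield absoluteness both assertions are equivalent to $p$ forcing $\phi(\dot x)$ in $\PP(D)$.

Let $e$ be $(h+1)$-good and let $\phi$ be $\exists y\,\psi$, where $\psi$ is $\Pi^1_h$. Find a small $D'\supseteq D$ and a $\PP(D')$-name $\dot y$ such that $p\Vdash\psi(\dot x,\dot y)$. We extend $e$ to $D'$, treating parents before children. A new node of height greater than $h$ is sent to an unused on-child of the image of its parent. A new node of height at most $h$ is sent to an unused child with the same label.

Such children exist. When an on-child is needed, the parent has height at least $4$. When an off-child is needed, the parent is on and has height at most $h+1$. Its image is then on, by goodness if the parent is in $D$ and by construction otherwise.

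The extended $e$ preserves labels at heights at most $h$, so $e^{-1}$ is $h$-good. Suppose some $q\leq e(p)$ forces $\neg\psi(e\dot x,e\dot y)$. By Lemma \ref{LemmaSymmetry} we may take $q\in\PP(e[D'])$. By the induction hypothesis, $e^{-1}(q)$ forces $\neg\psi(\dot x,\dot y)$. This is impossible, since $e^{-1}(q)\leq p$.
\endproof

Under the hypothesis of Theorem \ref{ThmCoding}(3), the identity map on the roots is $n$-good. This completes the proof of Theorem \ref{ThmCoding}.

\section{Realizing Frames}\label{SectRealize}
This section is devoted to the following theorem.

\begin{theorem}\label{ThmRealize}
In $L$, let a frame $(\theta_n,R^n_0,R^n_1)$ be given for each $n\geq3$. There is a ccc extension of $L$ in which, for each $n\geq3$, there are $\kappa<\omega_1$ and a surjection $\chi:\kappa\to\theta_n$ such that
\begin{enumerate}
\item an ordinal $\alpha<\kappa$ is $s$-reflecting at level $n$ if, and only if, $\chi(\alpha)\models s$;
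\item the map $w\mapsto\min\chi^{-1}(w)$ is strictly increasing.
\end{enumerate}
\end{theorem}

Let $V$ be an extension of $L$ by $\Add$. We use the standard fact that $V$ is an $\Add$-generic extension of $L[y]$ for every real $y\in V$. In particular, $V$ contains $L[y]$-generic filters for all posets which are countable in $L[y]$.

A \emph{table} is a function $T:\omega\times\omega_1\to2$, and $T(k,\cdot)$ is its $k$th \emph{column}. Let $X(T)$ be the set of reals $\langle k,x\rangle\in V$ such that $x$ codes a wellordering of some type $\alpha$ with $T(k,\alpha)=1$. We shall choose tables $T_3,T_4,\ldots$ in $V$, each constructible from a real. The final model is the extension of $V$ by $\PP(\langle X(T_n):n\geq3\rangle)$.

Fix $n$, and suppose $T_m$ has been chosen for $m<n$. Let $V_0=L[y]$, where $y$ is a real such that $V_0$ contains these tables. Write $(\theta,R_0,R_1)$ for the $n$th frame.

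Let $i<2$, $\phi\in\Gamma_i$, and $a\in L_\alpha$ with $\omega\leq\alpha<\omega_1$. For a table $T$, let $\Phi(T,\alpha)$ assert that
\[\PP(\langle X(T_3),\dots,X(T_{n-1}),X(T),\varnothing,\varnothing,\dots\rangle)\text{ forces }L_\alpha\models\phi(a).\]
We call $\Phi$ an \emph{$i$-statement}. The assertion $L_\alpha\models\phi(a)$ is $\Gamma_i$ in a constructible real coding $(L_\alpha,\in,a)$. By Theorem \ref{ThmCoding}, the negation of an $i$-statement is a $(1-i)$-statement, and
\begin{equation}\label{EqMono}
\text{if }T^{-1}(i)\subseteq (T')^{-1}(i),\text{ then }\Phi(T,\alpha)\text{ implies }\Phi(T',\alpha).
\end{equation}
Moreover, $\Phi(T_n,\alpha)$ holds just in case $L_\alpha\models\phi(a)$ in the final model, however the later tables are chosen.

Suppose a poset which is countable in $V_0$ adds a table $T_G$. We say that a condition $p$ \emph{forces $\Phi(\alpha)$} if $\Phi(T_G,\alpha)$ holds in $V$ for every $V_0$-generic $G\in V$ containing $p$. Since $V$ is a homogeneous extension of $V_0$ and of each $V_0[G]$, this relation belongs to $V_0$, and $\Phi(T_G,\alpha)$ holds exactly when some $p\in G$ forces it.

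We now describe finite approximations to tables. A \emph{step function} is a $\{0,1\}$-valued function whose domain is a finite union of intervals of ordinals, on each of which it is constant.

\begin{definition}
A \emph{sketch} $f$ consists of finitely many disjoint \emph{zones} and finitely many \emph{columns} $f(k,\cdot)$, $k<m$, some of which are declared \emph{active}. A zone is an open interval $(\delta,\gamma)$ with $\delta<\gamma<\omega_1$ and $\gamma$ a limit. Each column is a step function. Inactive columns are defined on all of $\omega_1$, and active columns are defined exactly outside the zones.

A \emph{simple extension} of $f$ is obtained by shrinking each zone $(\delta,\gamma)$ to a zone $(\delta',\gamma)$, filling in the active columns on $(\delta,\delta']$ by step functions, and appending finitely many constant inactive columns.
\end{definition}

The simple extensions of $f$ form a countable poset $\BB(f)$, which adds a table. We say that $f$ \emph{guarantees} $\Phi(\alpha)$ if $f$ forces $\Phi(\alpha)$ in $\BB(f)$. If it does not, then some simple extension of $f$ guarantees the negation. Let $B\in V_0$ be the set of all $(f,\phi,a,\alpha)$ such that $f$ guarantees the corresponding statement. This set does not depend on the poset that we are about to define, which is what lets us reflect it.

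Work in $V_0$. By recursion, choose clubs $C_w\subseteq\omega_1$ for $0<w\leq\theta$ such that each $\gamma\in C_w$ equals $M\cap\omega_1$ for some countable $M\prec H(\omega_2)$ containing $B$ and every $C_v$ with $0<v<w$. Such a $\gamma$ is a limit point, and hence a member, of each of these $C_v$. Let $\kappa=\min C_\theta$.

\begin{definition}
A condition $p\in\FF$ is a sketch $f_p$, with \emph{colours} and \emph{tags} as follows.
\begin{enumerate}
\item[(F1)] The right endpoints of the zones are called \emph{live}. Each live point has a colour $w>0$ and belongs to $C_w$. The greatest live point is $\kappa$, which has colour $\theta$. The others have colours less than $\theta$.
\end{enumerate}
A live point of colour $w<\theta$ has \emph{sign} $e$ if $wR_e0$ fails, and $\kappa$ has sign $0$. By the definition of a frame, a live point has at most one sign.
\begin{enumerate}
\item[(F2)] Each inactive column is constant or is a \emph{threshold}: for some live point $\gamma$ of sign $e$, it takes the value $e$ exactly on $[\gamma,\omega_1)$.
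\item[(F3)] Each active column vanishes on $[\kappa,\omega_1)$ and has a tag $(e,u)\in2\times\theta$. If it takes the value $e$ at a live point of colour $w<\theta$, then $w=u$ or $uR_ew$.
\end{enumerate}
Let $q\leq p$ if the columns of $q$ extend those of $p$, with the same status and tags; the live points of $p$ are live in $q$, with the same colours; each zone of $q$ is contained in a zone of $p$; and each new live point lies in a zone of $p$ whose right endpoint has a greater colour.
\end{definition}

The poset $\FF$ is countable. Every simple extension of $f_p$ is the sketch of an extension of $p$. One may also append any column obeying (F2) or (F3). Finally, a zone whose right endpoint has colour $w$ may be split at any of its points in $C_v$, for $0<v<w$, and that point given colour $v$. Clause (F3) never prevents this, since the value $1-e$ is always allowed.

Let $G\in V$ be $\FF$-generic over $V_0$ and let $T=T_n$ be the resulting table. For $\alpha<\kappa$, let $\chi(\alpha)$ be the colour of $\alpha$ if it is live in some member of $G$, and $0$ otherwise. By density, below a live point of colour $w$ there are live points of every colour $v$ with $0<v<w$. Hence $\chi$ maps onto $\theta$ and satisfies Theorem \ref{ThmRealize}(2).

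The next lemma gives upper bounds on reflection.

\begin{lemma}\label{LemmaIsolate}
Let $\alpha<\kappa$ be a limit ordinal and $i<2$. There are $k\in\omega$ and $\delta<\alpha$ such that $T(k,\alpha)=i$, and $\chi(\alpha)R_i\chi(\xi)$ for every $\xi\in(\delta,\alpha)$ with $T(k,\xi)=i$.
\end{lemma}
\proof
If $\chi(\alpha)=0$, then some $p\in G$ has no zones or live points in an interval $(\delta,\alpha]$. By density, some column is $i$ at $\alpha$ and $1-i$ on $(\delta,\alpha)$. If $\alpha$ is live with sign $i$, then by density some column is a threshold at $\alpha$.

In the remaining case, $\alpha$ is live with a colour $u$ such that $uR_i0$. By density, some column with tag $(i,u)$ takes the value $i$ at $\alpha$. Let $(\delta,\alpha)$ be a zone of a member of $G$. Each $\xi$ in it has $\chi(\xi)<u$. If the column is $i$ at $\xi$, then either $\chi(\xi)=0$ or (F3) applies, and in both cases $uR_i\chi(\xi)$.
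\endproof

For lower bounds we need to compare $\FF$ with the posets $\BB(g)$. Call a pair of sketches $(g,f)$ \emph{$i$-safe} if the following hold for every $k$ which indexes a column of both.
\begin{enumerate}
\item[(S1)] There is no $\xi$ with $g(k,\xi)=i$ and $f(k,\xi)=1-i$.
\item[(S2)] If $k$ is active in $f$, then $\{\xi:g(k,\xi)=i\}$ is not cofinal in any zone of $f$.
\item[(S3)] If $k$ is active in $g$, then $\{\xi:f(k,\xi)=1-i\}$ is not cofinal in any zone of $g$.
\end{enumerate}

\begin{lemma}\label{LemmaCouple}
Let $\Phi$ be an $i$-statement and $p\in\FF$. If $g$ guarantees $\Phi(\alpha)$ and $(g,f_p)$ is $i$-safe, then some extension of $p$ forces $\Phi(\alpha)$.
\end{lemma}
\proof
Call a pair of sketches $(g,f)$ \emph{tight} if they have the same number of columns and, at each position $(k,\xi)$, one of the following holds: $g$ is $1-i$; or $f$ is $i$; or both are undefined and the two zones containing $\xi$ have the same right endpoint.

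First, every $i$-safe pair has simple extensions which form a tight pair. Shrink the zones, filling in with $1-i$ in $g$ and with $i$ in $f$. Go so far that the remaining zones miss the corresponding sets in (S2) and (S3), and that each remaining zone lies above all smaller right endpoints of zones of either sketch. Two remaining zones are then disjoint or have the same right endpoint. Equalize the numbers of columns by appending constant columns, with value $1-i$ for $g$ and $i$ for $f$. By (S1), the result is tight.

Second, suppose $(g,f_q)$ is tight. If $g'$ is a simple extension of $g$, then $(g',f_q)$ is $i$-safe. Indeed, in the old columns $f_q$ is never $1-i$ where $g$ is undefined, which gives (S1) and (S3). For (S2), within a zone of $f_q$ a column active in $f_q$ can acquire the value $i$ in $g'$ only inside a zone of $g$ with the same right endpoint, and a final segment of that zone stays undefined. Likewise, if $q'\leq q$, then $(g,f_{q'})$ is $i$-safe. Here $g$ is never $i$ where $f_q$ is undefined, which gives (S1) and (S2), and (S3) holds because each live point of $q$ is still the right endpoint of a zone of $q'$.

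Let $\mathbb E$ be the set of pairs $(g',q)$ such that $g'\in\BB(g)$, $q\leq p$ and $(g',f_q)$ is tight, ordered coordinatewise. It is nonempty and countable in $V_0$. By the two observations, for each dense open subset of $\BB(g)$ or of $\FF$, the pairs with a coordinate in that set are dense in $\mathbb E$. So a $V_0$-generic filter on $\mathbb E$, chosen in $V$, yields generic filters on $\BB(g)$ and on $\FF$, the latter containing $p$. Let $T'$ and $T''$ be their tables. By tightness, $T''$ is $i$ wherever $T'$ is $i$. Since $\Phi(T',\alpha)$ holds, so does $\Phi(T'',\alpha)$, by \eqref{EqMono}. Some extension of $p$ forces this.
\endproof

\begin{corollary}\label{CorGuarantee}
If $p\in\FF$ forces $\Phi(\alpha)$, then $f_p$ guarantees $\Phi(\alpha)$.
\end{corollary}
\proof
Otherwise some simple extension of $f_p$ guarantees the negation. This extension is $f_q$ for some $q\leq p$, and $(f_q,f_q)$ is safe for both values of $i$. By Lemma \ref{LemmaCouple}, some extension of $q$ forces the negation.
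\endproof

The following lemma is the heart of the proof. We reflect the part of a condition at and above $\alpha$. The reflected copy cannot simply be placed below $\alpha$, because thresholds may be moved in one direction only. So we spread it over the zones of the condition.

\begin{lemma}\label{LemmaReflect}
Suppose $\alpha<\kappa$ and $\chi(\alpha)R_iv$. Let $\Phi$ be an $i$-statement, with parameter $a$, such that $\Phi(T,\alpha)$ holds. There is $\alpha'<\alpha$ such that $a\in L_{\alpha'}$, $\Phi(T,\alpha')$ holds and, if $v>0$, $\chi(\alpha')=v$.
\end{lemma}
\proof
Let $p$ be any condition which forces $\Phi(\alpha)$, in which $\alpha$ is live with colour $\chi(\alpha)$, and in which the zone ending at $\alpha$ begins at an infinite ordinal $\delta$ with $a\in L_\delta$. Some member of $G$ has these properties, and they pass to extensions. So it suffices to find an extension of $p$ which forces the conclusion.

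Let the zones of $p$ be $Z_l=(\delta_l,\gamma_l)$ for $1\leq l\leq N$, in increasing order, and put $Z_{N+1}=(\kappa,\omega_1)$. Say $\alpha=\gamma_j$, so that $j<N$. For each $l\leq N$, fix a model $M_l$ with $M_l\cap\omega_1=\gamma_l$, as in the definition of the club corresponding to the colour of $\gamma_l$.

A \emph{bounded block} is an interval $[\xi,\eta]\subseteq\omega_1$, with $\xi$ a limit, together with a step function on it for each active column of $p$. A \emph{final block} is an interval $[\xi,\omega_1)$, with $\xi$ a limit, together with the zero function for each active column. A block is specified by finitely many countable ordinals, and it belongs to $M_l$ just in case these are below $\gamma_l$. For $j\leq l<N$, let $b_l$ be the block which $f_p$ induces on $[\gamma_l,\delta_{l+1}]$. Let $b_N$ be the final block starting at $\kappa$.

Given disjoint blocks $\delta_j<x_j<\dots<x_N$, of which only the last is final, define a sketch $f[x_j,\dots,x_N]$ as follows. Its active columns agree with those of $f_p$ up to and including $\delta_j$, and are given by $x_l$ on the interval of $x_l$. Its zones are $Z_1,\dots,Z_{j-1}$ and the gaps immediately below the $x_l$. Its inactive columns are those of $f_p$, except that each threshold at $\gamma_l$ with $l\geq j$ is moved to $\min x_l$. Thus $f[b_j,\dots,b_N]=f_p$.

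Let $P_N(x_j,\dots,x_N)$ say that $f[x_j,\dots,x_N]$ is defined and guarantees $\Phi(\min x_j)$. For $j<l\leq N$, let
\[P_{l-1}(x_j,\dots,x_{l-1})\ \leftrightarrow\ \forall\zeta<\omega_1\,\exists x_l\,\big(\min x_l>\zeta\text{ and }P_l(x_j,\dots,x_l)\big).\]
These relations are definable in $H(\omega_2)$ from $B$, $a$ and finitely many ordinals below $\alpha$. So they belong to $M_l$ for all $l\geq j$.

We claim that $P_l(b_j,\dots,b_l)$ holds for $j\leq l\leq N$. For $l=N$, this is Corollary \ref{CorGuarantee}. Suppose it holds for some $l>j$ but fails for $l-1$. Since $b_j,\dots,b_{l-1}\in M_l$, some $\zeta<\gamma_l$ witnesses the failure. But $\min b_l=\gamma_l$, a contradiction.

In particular, $P_j(b_j)$ holds. If $v>0$, then $\alpha\in C_v$ and $C_v\in M_j$. By elementarity there is $x_j\in M_j$ such that $P_j(x_j)$ holds, $x_j$ has the same values at $\alpha'=\min x_j$ as $b_j$ has at $\alpha$, and $\alpha'\in C_v$ if $v>0$. The block $x_j$ lies in $Z_j$. Next choose $x_{j+1},\dots,x_N$ in turn, maintaining $P_l(x_j,\dots,x_l)$, so that
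\begin{equation}\label{EqPlace}
x_l\text{ lies in }Z_{l+1}\text{ if $\gamma_l$ has sign $i$, and in $Z_l$ otherwise.}
\end{equation}
For the final block, this refers to its least point. To see that the choice is possible, note that the earlier blocks lie below $\gamma_l$. If the target is $Z_{l'}$ with $l'\leq N$, they therefore belong to $M_{l'}$, and we apply $P_{l-1}$ inside $M_{l'}$ with $\zeta=\delta_{l'}$. If the target is $Z_{N+1}$, we apply $P_{N-1}$ with $\zeta=\kappa$. Since $\chi(\alpha)R_i0$, the point $\alpha$ does not have sign $i$, so \eqref{EqPlace} also holds for $l=j$. The sketch $g=f[x_j,\dots,x_N]$ guarantees $\Phi(\alpha')$.

If $v=0$, let $q=p$. Otherwise, obtain $q\leq p$ by splitting $Z_j$ at $\alpha'$ and giving $\alpha'$ colour $v$. A column with tag $(1-i,u)$ receives the value $i$ at $\alpha'$. A column with tag $(i,u)$ receives at $\alpha'$ the value it has at $\alpha$. This obeys (F3): if that value is $i$, then $\chi(\alpha)=u$ or $uR_i\chi(\alpha)$, and so $uR_iv$ by transitivity.

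We check that $(g,f_q)$ is $i$-safe. By \eqref{EqPlace}, thresholds of sign $i$ have moved only upwards, and those of sign $1-i$ only downwards. Either move shrinks the set on which the column is $i$. So (S1) holds for inactive columns.

The active columns of $g$ and $f_q$ agree up to $\delta_j$. Above $\delta_j$, they can be $i$ in $g$ in two kinds of places. The first is on the bounded blocks, each of which is a closed subinterval of a zone of $p$. There $f_q$ is undefined except possibly at $\alpha'$, where it is $i$ if $g$ is. The second is on the final block, and only when $i=0$. Then $\kappa$ has sign $i$, so this block lies above $\kappa$, where $f_q$ is $0$ as well. This gives (S1). It also gives (S2), since $g$ is undefined on $(\delta_j,\alpha')$.

For (S3), each zone of $g$ above $\delta_j$ ends at some $\min x_l$. This is a limit ordinal which lies in a zone of $p$ or, only when $i=0$, in $Z_{N+1}$. Hence on a final segment of $\min x_l$ the active columns of $f_q$ are undefined or equal to $i$.

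By Lemma \ref{LemmaCouple}, some extension of $q$ forces $\Phi(\alpha')$, as required.
\endproof

\proof[Proof of Theorem \ref{ThmRealize}]
The table $T_n$ lies in an extension of $V_0$ by a countable poset, so it is constructible from a real and the recursion can continue. The final model is obtained from $L$ by an iteration of two ccc posets. Work in it and fix $n$. It remains to prove (1).

Let $\psi_k$ be the second-order sentence saying that there is a real $x$ such that $\langle k,x\rangle\in X(T)$ and $x$ codes a relation isomorphic to the class of ordinals. By Theorem \ref{ThmCoding}(1), we may take $\psi_k$ to be $\Sigma^1_n$. For countable limit ordinals $\xi>\omega$, we have $L_\xi\models\psi_k$ exactly when $T(k,\xi)=1$. Using $\psi_k$ or its negation, we see that ``$T(k,\xi)=i$'' is expressed over such $L_\xi$ by a $\Gamma_i$ sentence.

We argue by induction on $s$. Only patterns $\dia is$ need attention. Suppose $\chi(\alpha)R_iv$ and $v\models s$. If $v>0$, then by Lemma \ref{LemmaReflect} $\alpha$ is $\Gamma_i$-reflecting on $\chi^{-1}(v)$, whose members are $s$-reflecting by the induction hypothesis. If $v=0$, then $s$ is a conjunction of copies of $\varnothing$, so every ordinal is $s$-reflecting, and the same lemma applies.

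Conversely, suppose $\alpha<\kappa$ is $\dia is$-reflecting. Reflection of first-order formulas with parameters implies that $\alpha$ is a limit ordinal greater than $\omega$. Take $k$ and $\delta$ from Lemma \ref{LemmaIsolate}. With parameter $\delta$, a $\Gamma_i$ formula says over $L_\xi$ that $\xi$ is a limit ordinal greater than $\omega$ and $\delta$, and that $T(k,\xi)=i$. This holds for $\xi=\alpha$, hence for some $s$-reflecting $\xi<\alpha$. Then $\chi(\alpha)R_i\chi(\xi)$, and $\chi(\xi)\models s$ by the induction hypothesis. So $\chi(\alpha)\models\dia is$.
\endproof

\section{The Higher Reflection Orders}\label{SectOrders}
In the model of Theorem \ref{ThmRealize}, if $w$ is the least point of the $n$th frame which satisfies $s$, then $|s|_n=\min\chi^{-1}(w)$. Together with Lemma \ref{LemmaFrame}, this proves Theorem \ref{ThmMain}.

For Theorem \ref{ThmCases}(1), use finite frames. The frame with $\theta=2$ and $R_0=R_1=\{(1,0)\}$ gives $\sigma^1_n=\pi^1_n$. The frame with $\theta=3$, $R_1=\{(1,0)\}$ and $R_0=\{(2,0)\}$ gives $\sigma^1_n<\pi^1_n$. Exchanging its two relations gives $\pi^1_n<\sigma^1_n$.

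Theorem \ref{ThmCases}(2) follows from Theorem \ref{ThmMain} and the next proposition.

\begin{proposition}\label{PropLengths}
The lengths of coherent prewellorderings are exactly the countable limit ordinals.
\end{proposition}
\proof
By (O2), there is no greatest rank. Conversely, let $\lambda$ be a countable limit ordinal. Identify conjunction-free patterns with words in $\sigma$ and $\pi$. Assign to each pattern a finite set of words by
\begin{align*}
W(\varnothing)&=\{\varnothing\},\qquad W(s\wedge t)=W(s)\cup W(t),\\
W(\dia is)&=\{\varnothing\}\cup\{\dia iu:u\in W(s)\}\cup\{u\in W(s):u\text{ begins with }\dia i\}.
\end{align*}
Checking the clauses of the definition of $\vdash$ shows that $s\vdash t$ implies $W(t)\subseteq W(s)$. If $u$ is a word, then $u\in W(u)$, and each member of $W(u)$ arises from an initial segment of $u$ by shortening runs of equal letters to nonempty runs.

Suppose $\lambda>\omega$, and let $\eta_0,\eta_1,\ldots$ list the limit ordinals below $\lambda$, with repetitions allowed. Put $t_k=\sigma\sigma(\pi\sigma)^k\pi\pi$. No $t_k$ is a final segment of another. Give a word the weight $\eta_k+d$ if it consists of $d$ letters followed by $t_k$. The weight of any other word is its length. If $\lambda=\omega$, the weight of every word is its length. Let $o(s)<\lambda$ be the greatest weight of a member of $W(s)$.

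Then (O1) and (O3) are immediate, and (O2) holds because prefixing a letter increases the weight. We have $o(\sigma^d)=d$. If $\lambda>\omega$, the only members of $W(\sigma^dt_k)$ which end in some $t_l$ are the words $\sigma^{d'}t_k$ with $d'\leq d$. So $o(\sigma^dt_k)=\eta_k+d$, and $o$ maps onto $\lambda$.
\endproof

We can also say which individual instances of the ordering problem have an answer that forcing cannot change.

\begin{corollary}
Let $n\geq3$. The inequality $|s|_n<|t|_n$ holds in every ccc extension of $L$ if, and only if, $t\vdash\dia{i_1}\cdots\dia{i_d}s$ for some $d\geq1$ and $i_1,\dots,i_d<2$. The same is true of $|s|_n\leq|t|_n$, with $d\geq0$. When these conditions hold, the inequalities are theorems of $\zfc$.
\end{corollary}
\proof
Sufficiency and the last claim follow from Proposition \ref{PropCoherent}. For necessity, take the frame built in Lemma \ref{LemmaFrame} from any coherent prewellordering, and restrict it to $\bar t$ and the points reachable from $\bar t$. This gives a frame with greatest point $\bar t$ and does not change satisfaction. If a point reached along $R_{i_1},\dots,R_{i_d}$ satisfies $s$, then $t\vdash\dia{i_1}\cdots\dia{i_d}s$. Apply Theorem \ref{ThmRealize}, and let $\alpha$ be the first ordinal of colour $\bar t$. Then $|t|_n\leq\alpha$. If no $d\geq1$ works, then $\alpha\leq|s|_n$. If no $d\geq0$ works, then $\alpha<|s|_n$.
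\endproof

\section{Closure Ordinals}\label{SectClosure}
An operator $\Theta:\mathcal P(\omega)\to\mathcal P(\omega)$ is in $\Gamma$ if the relation $k\in\Theta(x)$ is. Its \emph{stages} are the sets
\[\Theta^{<\xi}=\bigcup_{\eta<\xi}\Theta(\Theta^{<\eta}).\]
Its closure ordinal $|\Theta|$ is the least $\xi$ with $\Theta(\Theta^{<\xi})\subseteq\Theta^{<\xi}$, and $|\Gamma|$ is the supremum of $|\Theta|$ over $\Theta\in\Gamma$. If $\Gamma$ is $\Sigma^1_n$ or $\Pi^1_n$, a universal formula gives an operator in $\Gamma$ which runs all operators in $\Gamma$ side by side. Its closure ordinal is $|\Gamma|$ in every model.

The next lemma is Aanderaa's argument \cite{Aa74}. We include a proof because we shall have norms only at certain reals.

\begin{lemma}\label{LemmaAanderaa}
Let $\Gamma$ be $\Sigma^1_n$ or $\Pi^1_n$. Let $\Theta$ be an operator in $\Gamma$ and let $l\prec_xk$ be a relation in $\Gamma$. Suppose that for each stage $x$ of $\Theta$ there is an ordinal-valued function $\rho$ on $\Theta(x)$ such that
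\[l\prec_xk\ \leftrightarrow\ l\in\Theta(x)\text{ and }\big(k\notin\Theta(x)\text{ or }\rho(l)<\rho(k)\big).\]
Then some operator $\Psi$ in the dual class has $|\Psi|>|\Theta|$.
\end{lemma}
\proof
Put $S(x,z)=\{k:\neg\exists l\notin z\ (l\prec_xk)\}$. If $x$ is a stage and $\Theta(x)\not\subseteq z$, then $S(x,z)$ is a subset of $\Theta(x)$ which is not contained in $z$. Both ``$k\in S(x,z)$'' and ``$\Theta(x)\subseteq z$'' are in the dual class.

Regard a subset of $\omega$ as a family of registers $x,y,z_h,b_h$ and flags $d,d_h$, for $h\in\omega$. One application of $\Psi$ does the following.
\begin{enumerate}
\item If $y\subseteq x$, it adds $S(x,x)$ to $y$, and raises $d$ if $\Theta(x)\subseteq x$.
\item Otherwise, let $h=\min(y\setminus x)$. If $d_h$ is not raised, it adds $S(x,z_h)$ to $z_h$, adds the old $z_h$ to $b_h$, and raises $d_h$ if $\Theta(x)$ is contained in the old $z_h$. If $d_h$ is raised, it adds $b_h$ to $x$.
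\end{enumerate}
This operator is in the dual class. Its iteration divides into rounds. We claim that at the start of round $\xi\leq|\Theta|$ we have $x=\Theta^{<\xi}$ and $y\subseteq x$, the flag $d$ is not raised, and $z_h,b_h,d_h$ are untouched for $h\notin x$. This is preserved at limits.

If $\xi<|\Theta|$, the round begins with step (1), which produces some $h\in\Theta(x)\setminus x$. Then $z_h$ grows strictly inside $\Theta(x)$ until it equals $\Theta(x)$. The next step raises $d_h$ and makes $b_h=\Theta(x)$. The step after that makes $x=\Theta^{<\xi+1}$, which now contains $y$ and in particular $h$. This proves the claim. Round $|\Theta|$ starts no earlier than stage $|\Theta|$, and it raises $d$ for the first time. Hence $|\Psi|>|\Theta|$.
\endproof

\proof[Proof of Theorem \ref{ThmClosure}]
We apply Theorem \ref{ThmCoding} over $L$ and choose $X_n$ by recursion on $n\geq3$. Let $\Gamma$ be $\Pi^1_n$ if $n\in A$, and $\Sigma^1_n$ otherwise. Let $\Theta$ be the universal operator in $\Gamma$.

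Identify triples $(l,k,x)\in\omega\times\omega\times\mathcal P(\omega)$ recursively with reals. Given a set $Y\in L$ of triples, consider taking $X_n=Y$ if $\Gamma=\Sigma^1_n$, and $X_n=(2^\omega\cap L)\setminus Y$ if $\Gamma=\Pi^1_n$. In the extension, some relation in $\Gamma$ then agrees with $Y$ on constructible triples. For $x\in L$, let $\Theta_Y(x)$ be the value of $\Theta(x)$ in that extension. By Theorem \ref{ThmCoding}, the function $\Theta_Y$ belongs to $L$, it does not depend on the later $X_m$, and $Y\subseteq Y'$ implies $\Theta_Y(x)\subseteq\Theta_{Y'}(x)$.

Define in $L$
\[Y^\xi=\big\{(l,k,x):\exists\eta<\xi\ \big(l\in\Theta_{Y^\eta}(x)\text{ and }k\notin\Theta_{Y^\eta}(x)\big)\big\}.\]
This sequence is increasing, so it has an eventual value $Y$, which we use to define $X_n$. For each $x\in L$, the sets $\Theta_{Y^\xi}(x)$ increase to $\Theta_Y(x)$. Let $\rho(l)$ be the least $\xi$ with $l\in\Theta_{Y^\xi}(x)$. Then $(l,k,x)\in Y$ holds exactly when $l\in\Theta_Y(x)$ and either $k\notin\Theta_Y(x)$ or $\rho(l)<\rho(k)$.

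In the final model, $\Theta$ agrees with $\Theta_Y$ on $L$, so all its stages are constructible. Lemma \ref{LemmaAanderaa} therefore applies, and $|\Gamma|=|\Theta|$ is smaller than the closure ordinal of the dual class.
\endproof

\section{Concluding Remarks}
The analysis of $\preceq_1$ in \cite{Ag21} rests on transfer theorems linking the two kinds of reflection. For example, every $\sigma s$-reflecting ordinal is $\sigma(s\wedge\pi s)$-reflecting at level $1$. Theorem \ref{ThmRealize} shows that no such theorem survives at any level $n\geq3$ unless it already follows from $\vdash$. Indeed, if $s\nvdash t$, the point $\bar s$ in Lemma \ref{LemmaFrame} satisfies $s$ and not $t$, so in some ccc extension of $L$ there is an $s$-reflecting ordinal which is not $t$-reflecting.

Two questions are not settled here. First, we have controlled all levels at once, but each pattern was interpreted at a single level. Patterns which mix levels obey further laws, since reflection at one level is definable at the next, and we do not know which orders they can have. Second, Theorem \ref{ThmMain} does not identify the particular coherent orders which occur in $L$ or under Projective Determinacy.

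\end{document}
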